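# Periodicity in the cohomology of symmetric groups, by localization

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagpal proved that if $V$ is a finitely generated FI-module over a field of characteristic $p$, then $H^t(S_n,V_n)$ is eventually periodic in $n$, with period a power of $p$. We give a short proof, which also yields the improved period and range of Nagpal and Snowden. The periodicity isomorphism is written down directly: restrict to $S_n\times P$, where $P$ is an elementary abelian group permuting the last $q$ points regularly, and invert one cohomology class of $P$.

## 1. Introduction

Throughout, $k$ is a field of characteristic $p>0$. An *FI-module* $V$ is a functor from finite sets and injections to $k$-vector spaces. We write $V_n=V([n])$, where $[n]=\{1,\dots,n\}$, and call $V_n\to V_{n+1}$ the *transition maps*.

**Theorem.** *Let $V$ be a finitely generated FI-module. Let $d\ge0$ be an integer with $\dim V_n=O(n^d)$, for example a bound on the degrees of the generators. Let $q>d$ be a power of $p$. There is an integer $N$, depending only on $V$, and there are natural isomorphisms*
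$$\Phi\colon H^t(S_{n+q},V_{n+q})\xrightarrow{\ \sim\ }H^t(S_n,V_n)\qquad\text{for all } t\ge 0,\ \ n\ge\max(N,\,2t+d).$$
*If $V$ has a presentation with generators in degrees $\le g$ and relations in degrees $\le r$, one can take $N=g+r$.*

### Previous results

Eventual periodicity is the main theorem of Nagpal [N, Theorem D]. His proof resolves $V$ by modules filtered by induced modules and then makes long computations with cocycles. Periodicity also follows from Harman's equivalences of categories [H], which use Schur algebras and Ringel duality.

The simplest earlier proof known to me, and the best bounds, are due to Nagpal and Snowden [NS]. They make $\bigoplus_n H^t(S_n,V_n)$ a module over the divided power algebra. They deduce periodicity from Nagpal's resolution, a freeness theorem generalizing one of Dold, and the coherence of that algebra. A further study of iterated connections gives the period $q$ and the range $n\ge\max(g+r,2t+d)$.

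### What is new

The new contribution is the construction (2) of $\Phi$ and the resulting proof. The bounds are those of [NS]. The map $\Phi$ is defined on the cohomology of $V$ itself and visibly commutes with long exact sequences. The five lemma then reduces the theorem to constant coefficients. No resolution theorem, spectral sequence, cocycle computation or divided power algebra is used.

Sections 2 and 3 contain the whole proof of periodicity, with period $q$, for $n\ge N$ and $n>2t+d$. Besides textbook group cohomology [B], they use two results, both of which are also inputs to [N] and [NS].

* **Nakaoka's theorem** [Nak]. Restriction $H^t(S_{m+1},k)\to H^t(S_m,k)$ is bijective for $m\ge2t$.
* **Noetherianity** [CEFN, Theorem A]. Submodules of finitely generated FI-modules are finitely generated.

Section 4 adds the single value $n=2t+d$ and makes $N$ explicit. Section 5 recovers Nagpal's statements about spectral sequences and configuration spaces.

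### Sources of ideas

Section 2 is the classical induction on polynomial coefficient systems [vdK]. Lemma 3 is a form of Nagpal's shift theorem and of the description of polynomial functors by Djament and Vespa [DV]; we prove it from scratch. Inverting the class $e$ below is the device of the Borel–Quillen localization theorem [Q]. Transitive elementary abelian subgroups are used to discard induced representations in [CF], and in [HKPSYZ] they give non-exact functors realizing periodic equivalences between categories of representations. Lemma 6 adapts Dold's transfer argument [D], which also underlies the connections of [NS].

## 2. Two exact sequences

Put $\Sigma V(S)=V(S\sqcup\{*\})$ and $\Delta V=\operatorname{coker}(V\to\Sigma V)$. The functor $\Delta$ is right exact, and by induction
$$\Delta^jV(S)=V(S\sqcup[j])\Big/\sum_{i=1}^j\operatorname{im}V\big(S\sqcup([j]\setminus i)\big).\tag{1}$$
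In particular $\Delta^j\Sigma V\cong\Sigma\Delta^jV$.

**Definition.** Let $d\ge-1$ and $N\ge0$. An FI-module $V$ has *type $(d,N)$* if, for all $n\ge N$,

* $(\Delta^{d+1}V)_n=0$, and
* $(\Delta^jV)_n\to(\Delta^jV)_{n+1}$ is injective for every $j\ge0$.

The condition becomes weaker as $d$ or $N$ increases.

If $V$ has type $(d,N)$ with $d\ge0$ and $N\ge1$, then the sequence
$$0\to V\to\Sigma V\to\Delta V\to0\tag{A}$$
is exact on sets of size $\ge N$. Here $\Sigma V$ has type $(d,N-1)$ and $\Delta V$ has type $(d-1,N)$. This is the first of our two sequences.

Regard a $kS_d$-module $W$ as a functor on $d$-element sets and bijections. The *induced* FI-module $M(W)$ is
$$M(W)(S)=\bigoplus_{A\subseteq S,\ |A|=d}W(A).$$
Its transition maps are injective, and $\Delta M(W)=M(W|_{S_{d-1}})$, or $0$ if $d=0$. So $M(W)$ has type $(d,0)$.

**Lemma 1.** *A finitely generated FI-module $V$ has type $(g,N)$ for some $g$ and $N$. If it has type $(g,N)$ and $\dim V_n=O(n^d)$, then it has type $(d,N)$.*

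*Proof.* For some $g$, the module $V$ is a quotient of a finite sum of modules $M(kS_m)$ with $m\le g$. Hence every $\Delta^jV$ is finitely generated, and $\Delta^jV=0$ for $j>g$. The kernel of $\Delta^jV\to\Sigma\Delta^jV$ is finitely generated by noetherianity. Its transition maps are zero, so it vanishes on all large sets. This proves the first assertion.

For $n\ge N$, the number $\dim(\Delta^jV)_n$ is the $j$-th finite difference of $\dim V_n$. So $\dim V_n$ is a polynomial for $n\ge N$. If its degree is at most $d$, then $(\Delta^{d+1}V)_n=0$ for $n\ge N$. ∎

**Lemma 2.** *Let $0\to V'\to V\to V''\to0$ be exact on sets of size $\ge N$, with $V''$ of type $(d,N)$. The sequence remains exact on these sets after applying any $\Delta^j$. Moreover, $V'$ has type $(d,N)$ if and only if $V$ does.*

*Proof.* Work on sets of size $\ge N$, and suppose the sequence is exact after applying $\Delta^j$. Apply the snake lemma to the map $\Delta^j\to\Sigma\Delta^j$, which is injective for $V''$. It shows that the sequence is exact after applying $\Delta^{j+1}$, and that the kernels for $V'$ and $V$ are isomorphic. Both assertions follow. ∎

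**Lemma 3.** *If $V$ has type $(d,0)$ with $d\ge0$, there is an exact sequence*
$$0\to K\to V\to M(W)\to0\tag{B}$$
*in which $W$ is a $kS_d$-module and $K$ has type $(d-1,0)$.*

*Proof.* For a $d$-element subset $A\subseteq S$, put
$$Q_A(S)=V(S)\Big/\sum_{a\in A}\operatorname{im}V(S\setminus a),\qquad W(A)=Q_A(A).$$
By (1), $Q_A(S)\cong\Delta^dV(S\setminus A)$. The transition maps of $\Delta^dV$ are bijective, so $W(A)\to Q_A(S)$ is bijective. The quotient maps therefore define
$$\pi\colon V(S)\to\bigoplus_AQ_A(S)\cong M(W)(S).$$
This commutes with bijections. It also commutes with inclusions $S\subseteq T$, because $V(S)$ maps to zero in $Q_A(T)$ when $A\not\subseteq S$. So $\pi$ is a map of FI-modules. It is surjective, since it is surjective on $d$-element sets and $M(W)$ is generated there.

Let $K=\ker\pi$. By Lemma 2, $K$ has type $(d,0)$ and $\Delta^dK=\ker\Delta^d\pi$. On the empty set, $\Delta^d\pi$ is the identity of $W([d])$, so $(\Delta^dK)_0=0$. The transition maps of $\Delta^dK$ are bijective, so $\Delta^dK=0$. ∎

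## 3. The periodicity map

Let $P$ be an elementary abelian $p$-group of order $q$, and let $R=H^*(P,k)$. With $\beta$ the Bockstein, put
$$e=\prod_{0\ne\chi\in H^1(P,\mathbb F_p)}\beta\chi\ \in R^{2(q-1)}.$$
(If $q=1$, then $e=1$.) Every proper subgroup of $P$ lies in the kernel of some $\chi\neq0$, so **$e$ restricts to zero on every proper subgroup**. The Bocksteins of a basis of $H^1(P,\mathbb F_p)$ generate a polynomial subring of $R$, and $e$ is a product of nonzero linear forms in them. So **$e$ is not nilpotent**. We may therefore fix a $k$-linear map
$$\lambda\colon R[e^{-1}]\to k$$
that sends $1$ to $1$ and vanishes in all nonzero degrees.

Identify $[n+q]$ with $[n]\sqcup P$, and let $P$ act on itself by translation. This makes $G=S_n\times P$ a subgroup of $S_{n+q}$. For a $kG$-module $X$, put
$$L^*(X)=H^*(G,X)[e^{-1}].$$
This functor has three properties.

1. It takes short exact sequences to long exact sequences, since localization is exact.
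2. It vanishes on modules induced from $S_n\times P'$ with $P'\subsetneq P$. Indeed, by Shapiro's lemma $e$ acts on their cohomology through its restriction to $P'$, which is zero.
3. If $P$ acts trivially on $X$, the Künneth formula gives $L^*(X)=H^*(S_n,X)\otimes R[e^{-1}]$. This is compatible with the connecting maps of short exact sequences of such modules.

For an FI-module $V$, the map $\iota\colon V_n\to V_{n+q}$ is $G$-equivariant when $P$ acts trivially on $V_n$.

**Lemma 4.** *If $V$ has type $(d,N)$, with $d<q$ and $n\ge N$, then $\iota_*\colon L^*(V_n)\to L^*(V_{n+q})$ is bijective.*

*Proof.* First let $V=M(W)$ for a $kS_d$-module $W$. Group the summands $W(A)$ of $V_{n+q}$ according to $B=A\cap P$. Those with $B=\varnothing$ form $V_n$. Any other $B$ satisfies $0<|B|\le d<q$, so its stabilizer $P_B$ in $P$ is a proper subgroup. The summands belonging to the orbit of such a $B$ form a module induced from $S_n\times P_B$. Property 2 gives the claim.

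In general, induct on $d+N$. If $d=-1$, both sides vanish. Otherwise apply property 1 and the five lemma, to (A) if $N\ge1$ and to (B) if $N=0$. ∎

Under the hypotheses of Lemma 4, define $\Phi$ to be the composite
$$H^t(S_{n+q},V_{n+q})\xrightarrow{\ \mathrm{res}\ }L^t(V_{n+q})\xrightarrow{\ \iota_*^{-1}\ }L^t(V_n)\xrightarrow{\ 1\otimes\lambda\ }H^t(S_n,V_n).\tag{2}$$
Each of the three maps is natural in $V$ and commutes with connecting maps. Hence so does $\Phi$.

**Proposition 5.** *Let $V$ have type $(d,N)$, with $d<q$ and $n\ge N$. Then $\Phi$ is injective if $n\ge2t+d$, and bijective if $n>2t+d$.*

*Proof.* **Induced modules.** Let $V=M(W)$ for a $kS_d$-module $W$, and let $n\ge 2t+d$. We show that $\Phi$ is bijective.

The projection $\rho\colon V_{n+q}\to V_n$ is a $G$-equivariant left inverse of $\iota$, so $\iota_*^{-1}=\rho_*$. On $H^*(G,V_n)=H^*(S_n,V_n)\otimes R$, the map $1\otimes\lambda$ is restriction to $S_n$. Thus $\Phi$ is restriction to $S_n$ followed by $\rho_*$.

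Shapiro's isomorphism is restriction to the stabilizer of $[d]$ followed by projection onto $W([d])$. It therefore identifies $\Phi$ with the restriction map
$$H^t(S_d\times S_{n+q-d},W)\to H^t(S_d\times S_{n-d},W),$$
where the second factors act trivially on $W$. This is bijective by the Künneth formula and Nakaoka's theorem.

**The general case.** Induct on $d+N$, for all $t$ at once. The case $d=-1$ is trivial. Let $d\ge0$ and $n\ge2t+d$. In each case below, $\Phi$ maps the displayed exact sequence for $S_{n+q}$ to the one for $S_n$.

If $N\ge1$, sequence (A) gives
$$H^{t-1}(\Sigma V)\to H^{t-1}(\Delta V)\to H^t(V)\to H^t(\Sigma V)\to H^t(\Delta V).$$
By induction, $\Phi$ is bijective on the first, second and fifth terms. It is injective on the fourth, and bijective there if $n>2t+d$.

If $N=0$, sequence (B) gives
$$H^{t-1}(M(W))\to H^t(K)\to H^t(V)\to H^t(M(W))\to H^{t+1}(K).$$
By induction and the induced case, $\Phi$ is bijective on the first, second and fourth terms. It is injective on the fifth if $n\ge2(t+1)+(d-1)$, that is, if $n>2t+d$.

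In both cases, the two halves of the five lemma give the two assertions. ∎

**Lemma 1 and Proposition 5 prove that $H^t(S_n,V_n)$ is eventually periodic with period $q$.**

## 4. The exact bounds

### The value $n=2t+d$

**Lemma 6.** *If $V$ has type $(d,0)$ with $d<q$, then $\Phi$ is surjective for all $n$ and $t$.*

*Proof.* Let $v\in H^t(S_m,V_m)$. Define $T_av\in H^t(S_{m+a},V_{m+a})$ by inflating to $S_m\times S_a$, mapping the coefficients to $V_{m+a}$, and transferring to $S_{m+a}$. Set $\Phi v=0$ if $m<q$. We claim that
$$\Phi T_av=T_{a-q}v+T_a\Phi v\qquad(a\ge q).\tag{3}$$

Put $n=m+a-q$. By the double coset formula, the restriction of $T_av$ to $G$ is $\sum_A\operatorname{tr}_{G_A}^Gv_A$. Here $A$ runs over representatives of the $G$-orbits of $m$-element subsets of $[n]\sqcup P$, the group $G_A$ is the stabilizer, and $v_A$ is the image of $v$ under
$$H^t(S_m,V_m)\cong H^t(\operatorname{Sym}(A),V(A))\to H^t(G_A,V_{n+q}).$$
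If $A\cap P$ is neither $\varnothing$ nor $P$, then $e$ restricts to zero on $G_A$. By the projection formula, that term vanishes in $L^*$. At most two orbits remain.

* For $A=[m]$ we have $G_A=S_m\times S_{a-q}\times P$, and the term is $\iota_*(T_{a-q}v\otimes1)$.
* For $A=[m-q]\sqcup P$, which occurs when $m\ge q$, we have $G_A=S_{m-q}\times S_a\times P$. By Lemma 4, write the localized restriction of $v$ to $S_{m-q}\times P$ as $\iota_*\sum w_i\otimes r_i$. Then $\Phi v=\sum\lambda(r_i)w_i$. Inflation, change of coefficients and transfer are $R$-linear, so the term is $\iota_*\sum T_aw_i\otimes r_i$.

Applying $(1\otimes\lambda)\iota_*^{-1}$ proves (3). By (3), the image under $\Phi$ of the finite sum $\sum_{j\ge0}(-1)^jT_{(j+1)q}\Phi^jv$ telescopes to $v$. ∎

So when $N=0$, the map $\Phi$ is bijective for $n=2t+d$ as well. The five lemma for (A), as in Proposition 5, extends this to all $N$ by induction. We have proved:
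$$\text{if $V$ has type $(d,N)$ and $d<q$, then $\Phi$ is bijective for } n\ge\max(N,2t+d).\tag{4}$$

### The value of $N$

Suppose $V$ has a presentation with generators in degrees $\le g$ and relations in degrees $\le r$. Church and Ellenberg [CE, Corollary F] show that $V_n\to V_{n+1}$ is then injective for $n\ge g+r$. We use this only to make $N$ explicit, as is done in [NS].

Since $\Delta$ is right exact and $\Delta M(kS_m)=M(kS_{m-1})^{\oplus m}$, every $\Delta^jV$ also has such a presentation. Hence $V$ has type $(g,g+r)$. Together with Lemma 1 and (4), this completes the proof of the Theorem. ∎

### Comparison with Nagpal's constants

For $V$ generated in degrees $\le D$, Nagpal states his bounds in terms of a complex
$$0\to V\to J^0\to\dots\to J^\ell\to0$$
that is exact on sets of size $\ge C$. Each $J^x$ has a filtration of length $d_x$ whose quotients are induced from degrees $\le D$. His estimates for the period and the onset are
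$$p^{\min\{(t+3)D,\ \max\{2D,\,D(D+1)/2\}\}}\qquad\text{and}\qquad\max\{C,\ 2(t+\max_xd_x-1)+D\}.$$

Given any such complex, Lemma 2 shows that each $J^x$ has type $(D,0)$. Applied to the kernels of the differentials from right to left, it then shows that $V$ has type $(D,C)$. So (4) gives periodicity for $n\ge\max(C,2t+D)$, with period the least power of $p$ exceeding $D$. This implies his estimates.

**Remark.** The condition $q>d$ cannot be weakened. Let $V(S)$ be the space of formal linear combinations of $d$-element subsets of $S$ with coefficient sum zero. For $n\ge d$, we have $H^0(S_n,V_n)\ne0$ exactly when $p$ divides $\binom nd$. By Lucas's theorem, no power of $p$ that is at most $d$ is an eventual period.

## 5. Complexes and configuration spaces

Properties 1 and 3 of $L^*$ also hold for the hypercohomology $\mathbb H^*$ of bounded complexes. So (2) defines $\Phi$, compatibly with long exact sequences, for every bounded complex of FI-modules for which $\iota_*$ is bijective.

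**Corollary 7.** *Let $V^\bullet=(V^0\to V^1\to\cdots)$ be a complex of FI-modules. Let $0\le d<q$ and $n\ge N$.*

*(a) Suppose $V^0,\dots,V^{t+1}$ have type $(d,N)$ and $n\ge2t+d$. Then the hypercohomology spectral sequences with $E_1^{x,y}(n)=H^y(S_n,V^x_n)$ satisfy*
$$E_s^{x,y}(n+q)\cong E_s^{x,y}(n)\qquad\text{for } x+y=t,\ \ 1\le s\le\infty.$$

*(b) Suppose $H^0(V^\bullet),\dots,H^t(V^\bullet)$ have type $(d,N)$ and $n\ge2t+2+d$. Then*
$$\mathbb H^t(S_{n+q},V^\bullet_{n+q})\cong\mathbb H^t(S_n,V^\bullet_n).$$

*Proof.* (a) The terms beyond $V^{t+1}$ do not affect total degree $t$, so replace them by zero. Let $V^{[a,b]}$ be the complex $V^a\to\dots\to V^b$, and consider the exact sequences
$$0\to V^{[a+1,b]}\to V^{[a,b]}\to V^a[-a]\to0.$$
Use descending induction on $a$ and the five lemma. By Lemma 4, $\iota_*$ is bijective for $V^{[a,b]}$. By (4), $\Phi$ is bijective on its $\mathbb H^i$ for $i\le t+a$. The result follows, because $E_s^{x,t-x}$ is the image of the natural map
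$$\mathbb H^t\big(V^{[x,\,x+s-1]}\big)\to\mathbb H^t\big(V^{[\max(0,\,x-s+1),\,x]}\big).$$

(b) Replace $V^\bullet$ by its canonical truncation $\tau_{\le t}V^\bullet$, which does not change $\mathbb H^t$. Put $X_a=V^\bullet/\tau_{\le a-1}V^\bullet$, so that $X_0=V^\bullet$ and $X_{t+1}=0$. The kernel of $X_a\to X_{a+1}$ maps quasi-isomorphically to $H^a(V^\bullet)[-a]$. For this kernel, $\iota_*$ is bijective, and by (4) so is $\Phi$ on $\mathbb H^i$ for $i\le t+1$. By descending induction and the five lemma, $\iota_*$ is bijective for $X_a$, and so is $\Phi$ on $\mathbb H^i$ for $i\le t$. ∎

By Lemma 1, part (a) gives Nagpal's periodicity theorem for complexes [N, Theorem E]. Applied to $J^\bullet$, it gives the periodicity of the graded pieces of $H^t(S_n,V_n)$ asserted in [N, Theorem D].

Finally, let $\mathcal M$ be a connected orientable manifold of dimension at least $2$ with the homotopy type of a finite CW complex. Let $V^\bullet(S)$ be the singular cochain complex, over $k$, of the space of injections $S\to\mathcal M$. Each FI-module $H^j(V^\bullet)$ is finitely generated [CEFN, Theorem E]. Since $S_n$ acts freely on ordered configurations, $\mathbb H^t(S_n,V_n^\bullet)$ is the $t$-th cohomology of the space of unordered configurations of $n$ points in $\mathcal M$. By Lemma 1 and part (b), this is eventually periodic in $n$ with period a power of $p$, which is [N, Theorem F].
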